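\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathscr D}
\newcommand{\Db}{\mathfrak{Db}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}
\title[Monodromy and oscillatory integrals for meromorphic functions]
{Monodromy, atypical values and Archimedean zeta functions of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veys and Z\'u\~niga-Galindo asked for local zeta functions whose poles reflect the monodromy of a meromorphic function $f/g$. We answer this question over $\C$, for arbitrary singularities and in every dimension. After a twist by a high power of $\bar g/g$, the poles give exactly the monodromy eigenvalues, and their largest orders are the orders of nilpotency of the monodromy on nearby cycles. The frequencies of the corresponding oscillatory integrals are exactly the atypical values of $f/g$, and a similar statement holds for meromorphic mappings. Without the twist, the same integrals detect precisely the intersection complex of the graph, and they can miss both eigenvalues and atypical values. Over $\R$, every pole gives an eigenvalue and every frequency is atypical.
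\end{abstract}
\maketitle

\section{Introduction}

Let $h$ be a holomorphic function on an open subset of $\C^n$, $\Phi$ a test function, and $\omega$ a quasicharacter of $\C^\times$. The poles of the local zeta function $\int\Phi\,\omega(h)\,|dx|$ have a topological meaning. By Malgrange \cite{Mal} each pole produces an eigenvalue of the Milnor monodromy of $h$, and by Barlet \cite{Ba} each eigenvalue arises in this way. Similarly, the frequencies in the asymptotic expansions of the oscillatory integrals with phase $h$ are the critical values of $h$.

Veys and Z\'u\~niga-Galindo \cite{VZ} built the theory of these integrals for a meromorphic function $h=f/g$ over a local field of characteristic zero. Their candidate poles, and the `special values' which are their candidate frequencies, are read off from a resolution. On the topological side, Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM1,GLM2} had attached Milnor fibres and monodromies to $f/g$. The introduction of \cite{VZ} raises the question of finding local zeta functions whose poles are related to these monodromies.

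One direction has been studied since. The roots of the meromorphic $b$-functions of Takeuchi \cite{Ta} give monodromy eigenvalues, and \`Alvarez Montaner, Gonz\'alez Villa, Le\'on-Cardenal and N\'u\~nez-Betancourt \cite{AGLN} use meromorphic $b$-functions to locate candidate Archimedean poles. For a topological zeta function of plane germs, see \cite{GL}. The converse, however, fails for the complex integrals of \cite{VZ}. For $h=(x^2+x^3-y^2)/x^2$, the example in their introduction, the monodromy at the value $1$ has the eigenvalue $-1$. Yet no pole gives this eigenvalue, and all the oscillatory integrals over $\C$ decrease rapidly (Example \ref{ex1}).

In this article we determine what those integrals do detect, and we show that a twist by a character of the denominator restores the full correspondence. Let $K$ be $\R$ or $\C$, with standard additive character $\Psi$. Put $\chi(a)=\bar a/a$ if $K=\C$ and $\chi(a)=\operatorname{sgn}(a)$ if $K=\R$. For an integer $m\ge0$ we consider
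\[
Z^m_\Phi(\omega;h)=\int\Phi\,\chi(g)^m\,\omega(h)\,|dx|_K,\qquad
E^m_\Phi(z;h)=\int\Phi\,\chi(g)^m\,\Psi(zh)\,|dx|_K .
\]
The integrals of \cite{VZ} are those with $m=0$. Since $|\chi|=1$, the twist does not affect convergence.

\medskip
We now state the results. Fix a relatively compact open subset $W$ of the complex domain of $f$ and $g$. Test functions are supported in $W\cap K^n$. Write $\omega(t)=t^p\bar t^{\,q}$ with $p-q\in\Z$ if $K=\C$, and $\omega(t)=|t|^p\operatorname{sgn}(t)^l$ if $K=\R$. We call $e^{2\pi ip}$ the \emph{type} of $\omega$, and we call $\omega$ \emph{negative} if $|\omega(t)|\to\infty$ as $t\to0$.

For $c\in\C$, the cohomology of the Milnor fibres of $h$ at the value $c$ is assembled in a perverse sheaf of nearby cycles, with monodromy $T$. Let $k_\lambda(c)$ be the least $k\geq0$ such that $(T-\lambda)^k$ vanishes over $W$ on the generalized $\lambda$-eigenspace of this sheaf. Let $k^{\IC}_\lambda(c)$ be the same number for the nearby cycles of the intersection complex $\IC$ of the closure of the graph of $h$. Details are in Subsection \ref{ss:top}.

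\begin{theorem}\label{A}
Let $K=\C$ and $c\in\C$. As $\Phi$ varies, the largest order of a negative pole of type $\lambda$ of $Z^m_\Phi(\omega;h-c)$ is
\[
k_\lambda(c)\quad\text{for all sufficiently large }m,\qquad\qquad k^{\IC}_\lambda(c)\quad\text{for }m=0 .
\]
In particular, for large $m$, such a pole exists if and only if $\lambda$ is an eigenvalue of the monodromy of $h$ at the value $c$ at some point of $W$. A Jordan block of size $k$ forces a pole of order at least $k$.
\end{theorem}

The positive poles correspond in the same way to the monodromy at $\infty$. Theorem \ref{first} gives the exact value of the largest exponent $p$ of each type $\lambda\ne1$, and Theorem \ref{real} treats the real poles.

We call $c$ \emph{atypical} over $W$ if, near some point $x\in W$ with $f(x)=cg(x)$, the neighbouring members of the pencil $\{f=tg\}$ are not acyclic. Proposition \ref{atyp} makes this precise and gives an equivalent condition on the gradient of $h$. Informally, $c$ is a \emph{frequency} of $E^m_\Phi$ if terms with the factor $\Psi(cz)$ really occur in it as $|z|_K\to\infty$; see Definition \ref{freq}.

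\begin{theorem}\label{B}
\textup{(1)} For $K=\R$ or $\C$ and any $m\geq0$, every frequency of $E^m_\Phi(z;h)$ is atypical over $W$.

\textup{(2)} For $K=\C$ and all sufficiently large $m$, every value that is atypical over $W$ is a frequency of $E^m_\Phi(z;h)$ for some $\Phi$.

\textup{(3)} For $K=\C$, a value $c$ is a frequency of $E^0_\Phi(z;h)$ for some $\Phi$ if and only if $\IC$ has non-zero vanishing cycles at $c$ over $W$.
\end{theorem}

Thus the special values in the Archimedean expansion of \cite[Theorem 5.11]{VZ} can be replaced by a set that does not depend on a resolution. We deduce Theorem \ref{B} from Theorem \ref{maps}, which determines the singular locus of the fibre integrals of any meromorphic mapping to $\C^r$.

The main tools are Kashiwara's conjugation functor \cite{K2} and Sabbah's theorem on its compatibility with nearby cycles \cite{Sa}. For $g=1$, Theorem \ref{A} is due to Barlet and Sabbah; see \cite{DLY} for recent refinements. The new ingredient is Proposition \ref{key}: the graph measure twisted by $\chi(g)^m$ generates all distribution solutions of an explicit $\D$-module $M_m$, and these modules interpolate between the intersection complex and the full direct image. Our methods are Archimedean. We do not prove the $p$-adic monodromy conjecture, for polynomials or for rational functions; for recent progress on it see \cite{Es,BSZ}.

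\section{Preliminaries}

\subsection{The set-up}
Let $f_1,\dots,f_r$ and $g\ne0$ be holomorphic on a connected open set $U\subset\C^n$. Put $h=(f_1/g,\dots,f_r/g)$ and $U^\circ=\{g\neq0\}$, and fix an open set $W\Subset U$. When $K=\R$ we assume that the $f_i$ and $g$ are real on $U\cap\R^n$. For zeta functions and oscillatory integrals we take $r=1$ and $h$ non-constant. As usual $|a|_\R=|a|$ and $|a|_\C=|a|^2$, and $\Psi(a)$ is $e^{2\pi ia}$ or $e^{2\pi i(a+\bar a)}$. We define $\sigma(\omega)$ by $|\omega|=|\cdot|_K^{\sigma(\omega)}$, and we use $p$ as a coordinate on each component of the group of quasicharacters.

Let $X=U\times\C^r$, with coordinates $(x,t)$, and let $G=\{g=0\}\subset X$. We define a measure $\mu_m$ on the $K$-points of $X$ by
\[
\langle\mu_m,\varphi\rangle=\int\varphi(x,h(x))\,\chi(g(x))^m\,|dx|_K .
\]
The \emph{fibre integral} $F^m_\Phi$ is the image of the finite measure $\Phi\mu_m$ in $K^r$. For $r=1$, the functions $Z^m_\Phi$ and $E^m_\Phi$ are its Mellin and Fourier transforms.

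\subsection{Milnor fibres and atypical values}\label{ss:top}
Let $j:U^\circ\to X$ be the graph embedding. We consider the perverse sheaves
\[
\mathcal F=Rj_*\C_{U^\circ}[n],\qquad \IC=j_{!*}\C_{U^\circ}[n].
\]
For $r=1$, the Milnor fibre of $h$ at $x\in U$ and at the value $c$ is
\[
\{y\in B_\varepsilon(x)\cap U^\circ\mid h(y)=c+\eta\},\qquad 0<|\eta|\ll\varepsilon\ll1,
\]
and its monodromy is obtained by turning $\eta$ around $0$ \cite{GLM1}. Up to a shift, its cohomology with this monodromy is the stalk of $\psi_{t-c}\mathcal F$ at $(x,c)$ \cite{NT}. The numbers $k_\lambda(c)$ and $k_\lambda^{\IC}(c)$ of the introduction refer to $\psi_{t-c}\mathcal F$ and $\psi_{t-c}\IC$ on $W\times\{c\}$.

\begin{definition}\label{defA}
Let $\mathcal A(W)$ be the set of $c\in\C^r$ for which some $x\in W$ satisfies one of the following conditions.

(a) $g(x)\ne0$, $h(x)=c$, and $h$ is not a submersion at $x$.

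(b) $g(x)=0$, and there are points $y_k\in U^\circ$, unit vectors $\tau_k\in\C^r$ and numbers $a_k\in\C$ such that
\[
y_k\to x,\qquad h(y_k)\to c,\qquad \tau_k\cdot dh(y_k)-a_k\,dg(y_k)\to0 .
\]
\end{definition}

We use two facts about characteristic varieties. First, $\Ch(\mathcal F)$ is the union of the closure of the conormal bundle of the graph and of the part over $G$ of the relative conormal space of $g$ on the graph \cite{Gi,BMM}. Off $G$, the latter space consists of the covectors $\tau\cdot(dt-dh)+a\,dg$. Therefore
\begin{equation}\label{Ach}
c\in\mathcal A(W)\iff (x,c;\tau\cdot dt)\in\Ch(\mathcal F)\text{ for some }x\in W,\ \tau\ne0 .
\end{equation}
Second, by Massey \cite{Ma1,Ma2}, a perverse sheaf $\mathcal P$ and a holomorphic function $\ell$ vanishing at a point $b$ satisfy
\begin{equation}\label{massey}
b\in\supp\phi_\ell\mathcal P\iff (b;d\ell)\in\Ch(\mathcal P).
\end{equation}

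\begin{proposition}\label{atyp}
Let $r=1$. The set $\mathcal A(W)$ is finite. A value $c$ belongs to it if and only if it is atypical over $W$, in the sense that for some $x\in W$ with $f(x)=cg(x)$ the set $B_\varepsilon(x)\cap\{f=(c+\eta)g\}$, $0<|\eta|\ll\varepsilon\ll1$, has non-zero reduced complex cohomology.
\end{proposition}

\begin{proof}
The complex $\mathcal F$ extends to a constructible complex on $U\times\mathbb P^1$. The second projection has finitely many stratified critical values on the compact set $\overline W\times\mathbb P^1$, so $\mathcal A(W)$ is finite by \eqref{Ach}.

By \eqref{Ach}, \eqref{massey} and duality, $c\in\mathcal A(W)$ if and only if $\phi_{t-c}(j_!\C)\ne0$ over $W$. Let $\Gamma=\{f=tg\}$. The complement of the graph in $\Gamma$ is the product $\{f=g=0\}\times\C$, which has no vanishing cycles. Hence $\phi_{t-c}(j_!\C)=\phi_{t-c}(\C_\Gamma)$, and the stalks of this complex are the stated reduced cohomology groups.
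\end{proof}

\subsection{$\D$-modules and distributions}
Let $\D$ be the sheaf of holomorphic differential operators on $X$, $\overline\D$ its conjugate, and $\Db$ the sheaf of distributions. For a $\D$-module $M$ put $C(M)=\mathcal Hom_\D(M,\Db)$.

\begin{theorem}[Kashiwara \cite{K2}]\label{kash}
The functor $C$ is an exact anti-equivalence from regular holonomic $\D$-modules to regular holonomic $\overline\D$-modules. It preserves supports.
\end{theorem}

Let $t$ be one coordinate function on $X$, and let $V^0\D$ be the sheaf of operators generated by the functions and the vector fields tangent to $\{t=0\}$. All our holonomic modules have quasi-unipotent monodromy along $\{t=0\}$, by resolution of singularities. Such a module $M$ has a decreasing Kashiwara--Malgrange filtration $(V^\beta M)_{\beta\in\mathbb Q}$ by coherent $V^0\D$-modules. We recall its properties \cite{K1,Mal2}.

The operator $N=t\partial_t-\beta$ is locally nilpotent on $\gr^\beta M$, and $tV^\beta M=V^{\beta+1}M$ for $\beta>-1$. If $M$ is regular and $\beta>-1$, then $\gr^\beta M$ corresponds to the generalized eigenspace of $\psi_t$ for $\lambda=e^{-2\pi i\beta}$, and $N$ corresponds to a multiple of the logarithm of the unipotent part of $T$. The vanishing cycles correspond to the $\gr^\beta M$ with $-1\le\beta<0$. If $M$ has no non-zero submodule or quotient supported in $\{t=0\}$, then $\gr^{-1}M$ is isomorphic to the image of $N$ on $\gr^0M$.

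For a point $b\in\{t=0\}$, let $k_\lambda(M,b)$ be the least $k\geq0$ such that $N^k=0$ on the stalk $(\gr^\beta M)_b$, where $\beta>-1$ and $e^{-2\pi i\beta}=\lambda$. It is $0$ if $\lambda$ is not a root of unity.

Sabbah proved that the residue of the Mellin transform gives a perfect pairing between the nearby cycles of $M$ and those of $C(M)$. We need the following part of his result.

\begin{theorem}[Sabbah \cite{Sa}]\label{sab}
Let $M$ be regular holonomic and $-1<\beta\le0$. Suppose that $u\in(V^\beta M)_b$ has non-zero class in $(\gr^\beta M)_b$. Then there is $\vartheta\in C(M)_b$ such that
\[
s\longmapsto\langle|t|^{2s}\vartheta(u),\Phi\kappa\rangle
\]
has a non-zero residue at $s=-\beta-1$, for suitable test functions $\Phi\kappa$ supported arbitrarily near $b$. Here $\kappa=\kappa(t)$ equals $1$ near $0$, and $\Phi$ depends only on the other coordinates.
\end{theorem}

The next statement is a standard consequence. For $K=\R$, a homomorphism $M\to\Db$ is understood to be defined along the real points of $X$.

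\begin{proposition}\label{mellin}
\textup{(1)} Let $K=\R$ or $\C$, let $\vartheta:M\to\Db$ be $\D$-linear, and let $u\in M_b$. The family of distributions $\omega(t)\vartheta(u)$, defined near $b$ for $\sigma(\omega)\gg0$, extends meromorphically. Its poles of type $\lambda$ have order at most $k_\lambda(M,b)$.

\textup{(2)} If $K=\C$ and $M$ is regular, this order is attained for some $u$ and $\vartheta$, in every neighbourhood of $b$.
\end{proposition}

\begin{proof}
Put $R_u=\omega(t)\vartheta(u)$. Since $t\partial_t\omega=p\,\omega$, we have for every $\beta$
\begin{equation}\label{rel}
(p+\beta+1)R_u=\partial_tR_{tu}-R_{(t\partial_t-\beta)u},\qquad R_{tu}(\omega)=R_u(t\omega).
\end{equation}
Also $R_{Pu}\in\D[p]R_u$ for $P\in V^0\D$.

(1) By the second formula we may assume that $u\in V^0M$. Fix an integer $J>0$, and let $k_\beta$ be the order of nilpotency of $N$ on $(\gr^\beta M)_b$. Repeated use of the first formula shows that
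\[
\prod_{0\le\beta<J}(p+\beta+1)^{k_\beta}\cdot R_u
\]
is a $\D[p]$-linear combination of families $R_{u'}$ with $u'\in V^JM=t^JV^0M$. As $V^0M$ is finitely generated, these are holomorphic for $\sigma(\omega)>\sigma_0-J/2$, with $\sigma_0$ independent of $J$. Now let $J\to\infty$, and note that $p=-\beta-1$ has type $e^{-2\pi i\beta}$.

(2) Let $k=k_\lambda(M,b)>0$, and take $-1<\beta\le0$ with $e^{-2\pi i\beta}=\lambda$. Choose $u\in(V^\beta M)_b$ such that $u'=(t\partial_t-\beta)^{k-1}u$ is non-zero in $\gr^\beta M$, and apply Theorem \ref{sab} to $u'$. The function $\partial_t(\Phi\kappa)$ vanishes near $t=0$. So \eqref{rel} gives, for $\omega=|t|^{2s}$,
\[
(s+\beta+1)^{k-1}\langle R_u,\Phi\kappa\rangle=(-1)^{k-1}\langle R_{u'},\Phi\kappa\rangle+\text{an entire function}.
\]
Hence $R_u$ has a pole of order at least $k$ at $s=-\beta-1$.
\end{proof}

\section{The twisted graph measures}

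The sheaf $\mathcal F$ corresponds to the regular holonomic module
\[
M_*=\mathcal H^r_{[\Gamma]}\big(\mathcal O_X(*G)\big),\qquad\Gamma=\{f_i=t_ig\text{ for all }i\}.
\]
Let $\delta\in M_*$ be the class of $1/\prod_i(t_i-h_i)$. Every section of $M_*$ is locally a finite sum $\sum a_\alpha\partial_t^\alpha\delta$ with $a_\alpha\in\mathcal O_X(*G)$. Off $G$, the annihilator of $\delta$ is generated by the $t_i-h_i$ and the $\partial_{x_k}+\sum_i(\partial_{x_k}h_i)\partial_{t_i}$. We put
\[
M_m=\D\cdot g^{-m}\delta\subset M_* .
\]
These submodules increase with $m$ and their union is $M_*$. So $M_m=M_*$ on any given relatively compact set when $m$ is large. Since $g$ acts injectively on $M_*$, no $M_m$ has a non-zero submodule supported in $G$.

The operators listed above kill $\mu_0$ off $G$. Hence $\delta\mapsto\mu_0$ defines there a $\D$-linear map $\theta^\circ:M_*\to\Db$. For a local section $u$ of $M_*$ and $\operatorname{Re}w\gg0$, put
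\[
\theta_w(u)=\lim_{\varepsilon\to0}\big(1-\kappa(g/\varepsilon)\big)\,|g|_K^w\,\theta^\circ(u),
\]
where $\kappa$ is a cutoff function equal to $1$ near $0$. The value of $\theta_w(u)$ on a test function is a finite sum of integrals
\begin{equation}\label{pv}
\int|g|_K^w\,g^{-k}\,\varphi(x,h(x))\,|dx|_K,
\end{equation}
with $\varphi$ a test function on the $K$-points of $X$. The map $\theta_w$ is $\mathcal O_X$-linear and commutes with the $\partial_{t_i}$. Moreover
\begin{equation}\label{leib}
\partial_{x_k}\theta_w(u)=\theta_w(\partial_{x_k}u)+w\,\theta_w\big((\partial_{x_k}g/g)\,u\big),
\end{equation}
because the derivative of the cutoff contributes a term that tends to $0$ when $\operatorname{Re}w$ is large.

\subsection{The complex case}

\begin{proposition}\label{key}
Let $K=\C$ and $m\ge0$.

\textup{(1)} There is a $\D$-linear map $\vartheta_m:M_m\to\Db$ with $\vartheta_m(g^{-m}\delta)=\mu_m$, and it generates the $\overline\D$-module $C(M_m)$.

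\textup{(2)} For every germ $\vartheta$ of $C(M_m)$ there is $\overline Q\in\overline\D$ such that $\vartheta(Pg^{-m}\delta)=P\overline Q\mu_m$ for all $P\in\D$.

\textup{(3)} The module $M_0$ corresponds to $\IC$.
\end{proposition}

\begin{proof}
(1) We first construct principal values, in the manner of \cite{HL}. Over a neighbourhood of a given compact set, take a resolution $\pi:Y\to U$ such that $g\circ\pi$ has normal crossings and $h\circ\pi$ extends to a holomorphic map $\rho:Y\to\mathbb P^r$. Then $\varphi(\pi,\rho)$ is a test function on $Y$. Thus \eqref{pv} is a sum of integrals of products $\prod_i|y_i|^{2N_iw}y_i^{-kN_i}$ against test functions that depend holomorphically on $w$. For $e\ge1$ we have
\[
|y|^{2v}y^{-e}=\frac{\partial_y^{\,e-1}\big(|y|^{2v}y^{-1}\big)}{(v-1)\cdots(v-e+1)},
\]
and $|y|^{2v}y^{-1}$ is locally integrable for $\operatorname{Re}v>-1/2$. So $\theta_w(u)$ continues meromorphically to a neighbourhood of $\operatorname{Re}w\ge0$, without a pole at $w=0$. By \eqref{leib}, its value $\theta(u)$ at $w=0$ defines a $\D$-linear map $\theta:M_*\to\Db$.

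Multiplication by $\bar g^m$ commutes with $\D$, so $\vartheta_m=\bar g^m\theta$ is $\D$-linear too. We have $\bar g^m\theta_w(g^{-m}\delta)=|g|^{2w}\mu_m$ for $\operatorname{Re}w>0$. Letting $w\to0$ gives $\vartheta_m(g^{-m}\delta)=\mu_m$.

At a point of the graph outside $G$ the stalk of $M_m$ is simple, and hence so is that of $C(M_m)$. Since $\vartheta_m\neq0$ there, $C(M_m)/\overline\D\vartheta_m$ is supported in $G$. By Theorem \ref{kash}, this quotient corresponds to a submodule of $M_m$ supported in $G$. It is therefore zero.

(2) Write $\vartheta=\overline Q\vartheta_m$.

(3) The map $\vartheta_0:M_0\to\D\mu_0$ is onto, and its kernel is supported in $G$. So it is an isomorphism. Evaluation at $\delta$ is injective on $C(M_0)$, with image $\overline\D\mu_0$ by (1). The measure $\mu_0$ is real, so $C(M_0)\cong\overline\D\mu_0$ is the complex conjugate of $M_0\cong\D\mu_0$. By Theorem \ref{kash}, $C(M_0)$ has no non-zero quotient supported in $G$. The same then holds for $M_0$, which is therefore the minimal extension of its restriction to $X\smallsetminus G$.
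\end{proof}

\subsection{The real case}

\begin{lemma}\label{realmod}
Let $K=\R$ and $m\geq0$. There is a holonomic module $M'$, having locally the same composition factors as $M_*$, and a $\D$-linear map $M'\to\Db$ that sends a generator to $\mu_m$.
\end{lemma}

\begin{proof}
Let $L_k=\D[w]\,g^{w-k}\delta\subset M_*[w]g^w$, and put $M'=L_0/wL_0$. Locally, by Bernstein's functional equation, $Q=L_k/L_0$ is holonomic and $L_k/wL_k\cong M_*$ for large $k$; see \cite{Gi}. The snake lemma gives an exact sequence
\[
0\to\ker(w|Q)\to M'\to M_*\to\operatorname{coker}(w|Q)\to0 .
\]
Its outer terms have the same composition factors, hence so do $M'$ and $M_*$.

The function $\chi(g)^m$ is locally constant off $G$, so we may define $\theta_w$ with $\mu_m$ in place of $\mu_0$. Suppose that $P(w)g^w\delta=0$. Then \eqref{leib} gives $P(w)(|g|^w\mu_m)=0$ for $\operatorname{Re}w\gg0$. By analytic continuation this holds for $\operatorname{Re}w>0$, and by continuity $P(0)\mu_m=0$.
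\end{proof}

\section{Poles of local zeta functions}

In this section $r=1$. Replacing $f$ by $f-cg$, we may assume that $c=0$.

\subsection{Reduction to the graph}
Fix a cutoff function $\kappa$ equal to $1$ near $0$. By \cite[Theorem 3.5]{VZ}, $Z^m_\Phi$ converges absolutely on a strip around $\sigma(\omega)=0$. There
\begin{equation}\label{split}
Z^m_\Phi(\omega;h)=\langle\omega(t)\mu_m,\Phi\kappa\rangle+\int\Phi\,\chi(g)^m\,(1-\kappa(h))\,\omega(h)\,|dx|_K .
\end{equation}
The first term is holomorphic for $\sigma(\omega)\ge0$, and the second for $\sigma(\omega)\le0$. The first term continues meromorphically, by Proposition \ref{mellin} combined with Proposition \ref{key} or Lemma \ref{realmod}. Its poles are the negative poles of $Z^m_\Phi$, with the same orders.

\begin{lemma}\label{taylor}
Let $K=\C$. Suppose that $\omega(t)\mu_m$ has a pole of order $k$ at $\omega_0$ as a distribution on $W\times\C$. Then, for some $\Phi$ and some integers $a,a'\ge0$, the function $Z^m_\Phi$ has a negative pole of order at least $k$ at $t^a\bar t^{\,a'}\omega_0$.
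\end{lemma}

\begin{proof}
Take a test function $\varphi$ on which the order $k$ is attained, and expand
\[
\varphi(x,t)=\kappa(t)\sum_{a+a'<J}\Phi_{a,a'}(x)\,t^a\bar t^{\,a'}+O(|t|^J).
\]
Since $\mu_m$ is a measure, the remainder contributes a function that is holomorphic for $\sigma(\omega)>-J/2$. For large $J$, one of the other terms must carry the pole.
\end{proof}

\subsection{Zeta functions over $\C$}

\begin{proof}[Proof of Theorem \ref{A}]
We show, for every $m\ge0$, that the largest order in question is
\[
k=\max\{k_\lambda(M_m,b)\mid b\in W\times\{0\}\}.
\]
It is at most $k$ by Propositions \ref{mellin}(1) and \ref{key}(1) and a partition of unity.

Conversely, let $k>0$. Proposition \ref{mellin}(2) gives a point $b\in W\times\{0\}$ and germs $u$ and $\vartheta$ at $b$ such that $\omega(t)\vartheta(u)$ has a pole of type $\lambda$ and order $k$. By Proposition \ref{key}(2), $\vartheta(u)=P\overline Q\mu_m$. If $e$ is at least the orders of $P$ and $\overline Q$, then Leibniz's rule gives
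\begin{equation}\label{commute}
\omega(t)\,P\overline Q\mu_m=S(p)\big(t^{-e}\bar t^{\,-e}\omega(t)\,\mu_m\big),
\end{equation}
where $S(p)$ is a differential operator with smooth coefficients, polynomial in $p$. So $\omega(t)\mu_m$ has a pole of type $\lambda$ and order at least $k$, and Lemma \ref{taylor} applies.

For large $m$ we have $M_m=M_*$ near $\overline W\times\{0\}$, and then $k=k_\lambda(0)$. For $m=0$ we have $k=k^{\IC}_\lambda(0)$ by Proposition \ref{key}(3). The last assertions of the theorem follow by taking stalks of $\psi_t\mathcal F$.
\end{proof}

We can also locate the first pole of each non-trivial type. Put $u_m=g^{-m}\delta$ and $L=V^0\D\cdot u_m$. Let $b_m(s)$ be the minimal polynomial of $-\partial_tt$ on $L/tL$ along $W\times\{0\}$. This is the $V$-filtration form of the $b$-function of order $m$ in \cite{Ta}.

\begin{theorem}\label{first}
Let $K=\C$ and $m\ge0$. If $t^p\bar t^{\,q}$ is a negative pole of some $Z^m_\Phi$, then $p+a$ is a root of $b_m$ for some integer $a\ge0$. Conversely, let $p_0\notin\Z$ be a root of $b_m$ which is the largest root in $p_0+\Z$. Then $t^{p_0}\bar t^{\,q}$ is a negative pole of $Z^m_\Phi$ for some $q$ and some $\Phi$.
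\end{theorem}

\begin{proof}
Let $R(\omega)=\omega(t)\mu_m$. By \eqref{rel} and the definition of $b_m$, we have locally $b_m(p)R(\omega)\in\D[p]R(t\omega)$. So at a pole $\omega$ either $b_m(p)=0$, or $t\omega$ is again a pole. There are no poles with $\sigma(\omega)>0$, which proves the first assertion.

For the converse put $\beta=-p_0-1$. Since $p_0$ is a root, $\gr^\beta(L/tL)\ne0$ at some $b\in W\times\{0\}$, for the filtration induced by that of $M_m$. Hence there is $u=Pu_m\in(V^\beta M_m)_b$, with $P\in V^0\D$, whose class in $\gr^\beta M_m$ is non-zero.

The operators $t$ and $\partial_t$ are bijective between graded pieces of non-integral index. So we can move $u$ to an index in $(-1,0)$ by a power of one of them, and apply Theorem \ref{sab}. The families $R_{t^eu}(\omega)$ and $R_{\partial_t^eu}(\omega)$ lie in $\D[p]R_u(t^e\omega)$ and $\D[p]R_u(t^{-e}\omega)$, respectively. In both cases we obtain $\vartheta$ such that $\omega(t)\vartheta(u)$ has a pole with $p=p_0$.

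As $P\in V^0\D$, formula \eqref{commute} holds without the factor $t^{-e}$. Thus $R$ has a pole with $p=p_0$. Lemma \ref{taylor} gives a pole of some $Z^m_\Phi$ with $p=p_0+a$ and $a\ge0$. The first assertion and the maximality of $p_0$ force $a=0$.
\end{proof}

\subsection{Zeta functions over $\R$}

\begin{theorem}\label{real}
Let $K=\R$, $c\in\R$ and $m\geq0$. The type of every negative pole of $Z^m_\Phi(\omega;h-c)$ is an eigenvalue of the monodromy of $h$ at the value $c$ at some complex point of $W$.
\end{theorem}

\begin{proof}
Again let $c=0$. If $\lambda$ is not such an eigenvalue, then $\gr^\beta M_*=0$ over $W$ for all $\beta>-1$ with $e^{-2\pi i\beta}=\lambda$. The functors $\gr^\beta$ are exact, so the same holds for the module $M'$ of Lemma \ref{realmod}. Now use Proposition \ref{mellin}(1) and \eqref{split}.
\end{proof}

\begin{remark}
We have $\chi(g)^m\omega(f/g)=\chi(f)^m\,(\chi^m\omega^{-1})(g/f)$. Applied to $g/f$, the results of this section therefore describe the positive poles of $Z^m_\Phi(\omega;f/g)$ in terms of the monodromy at $\infty$. For $m=0$ these poles govern the expansion as $z\to0$ in \cite[Theorem 5.2]{VZ}.
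\end{remark}

\section{Oscillatory integrals}

\subsection{Fibre integrals of meromorphic mappings}
In this subsection $r\ge1$ is arbitrary. Let $\mathcal A_m(W)$ be the set defined by the right-hand side of \eqref{Ach}, with $\Ch(M_m)$ in place of $\Ch(\mathcal F)$. It is contained in $\mathcal A(W)$, and any given $c\in\mathcal A(W)$ lies in $\mathcal A_m(W)$ for all large $m$.

\begin{theorem}\label{maps}
\textup{(1)} For $K=\R$ or $\C$, every $F^m_\Phi$ is smooth near every point of $K^r\smallsetminus\mathcal A(W)$.

\textup{(2)} Let $K=\C$. Some $F^m_\Phi$ fails to be smooth near $c$ if and only if $c\in\mathcal A_m(W)$. Consequently $\mathcal A(W)$ is the union of the singular supports of all the $F^m_\Phi$.
\end{theorem}

\begin{proof}
\emph{Smoothness.} The wave front set of a distribution lies in the characteristic set of every operator that kills it \cite[Theorem 8.3.1]{Ho}. So $WF(\mu_m)$ lies in $\Ch(M_m)$ if $K=\C$, by Proposition \ref{key}. It lies in $\Ch(M')=\Ch(\mathcal F)$ if $K=\R$, by Lemma \ref{realmod}. If $WF(\mu_m)$ contains no $(x,c;\tau\cdot dt)$ with $x\in\supp\Phi$ and $\tau\ne0$, then $F^m_\Phi$ is smooth near $c$ \cite[Theorem 8.2.12]{Ho}. This proves (1) and one implication in (2).

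For the other implication let $K=\C$ and $c=0$, and suppose that every $F^m_\Phi$ is smooth near $0$. Take $x\in W$, put $b=(x,0)$, and let $\ell=\tau\cdot t$ be a non-zero linear form. By \eqref{massey} it suffices to prove that the vanishing cycles of $M_m$ along $\ell$ are zero near $b$.

\smallskip
\emph{Step 1: for every test function $\varphi$ supported near $b$, the image $\ell_*(\varphi\mu_m)$ is smooth.} Let $\mathcal E$ be the Fr\'echet space of test functions supported in a fixed closed ball around $x$ in $W$. Let $B_k\subset\C^r$ be the open ball of radius $1/k$ around $0$. The subspace
\[
\mathcal E_k=\{\Phi\in\mathcal E\mid F^m_\Phi\in C^\infty(B_k)\}
\]
is a Fr\'echet space for the graph topology, and $\mathcal E=\bigcup_k\mathcal E_k$. By Baire's theorem and the open mapping theorem, $\mathcal E=\mathcal E_k$ as topological spaces for some $k$. So $\Phi\mapsto F^m_\Phi$ is continuous from $\mathcal E$ to $C^\infty(B_k)$.

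Expand $\varphi=\sum_\nu\Phi_\nu(x)e_\nu(t)\kappa(t)$ in a Fourier series in $t$, where $\kappa$ is a cutoff function supported in $B_k$. The $\Phi_\nu$ decrease rapidly in $\mathcal E$. Hence $t_*(\varphi\mu_m)=\sum_\nu e_\nu\kappa F^m_{\Phi_\nu}$ is smooth with compact support, and so is its image under $\ell$.

\smallskip
\emph{Step 2: passage to composition factors.} The property in Step 1 is preserved by differential operators, as one sees by moving them onto $\varphi$. By Proposition \ref{key}(2), it holds for every $\vartheta(u)$ with $u\in(M_m)_b$ and $\vartheta\in C(M_m)_b$. Let $S=A/A'$, with $A'\subset A\subset M_m$, be a composition factor of the germ of $M_m$ at $b$. Any element of $C(S)_b$ pulls back to $A$, and then extends to $M_m$ by the exactness in Theorem \ref{kash}. Therefore
\begin{equation}\label{smooth}
\ell_*\big(\varphi\,\vartheta(u)\big)\text{ is smooth for }u\in S_b,\ \vartheta\in C(S)_b,\ \varphi\text{ supported near }b .
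\end{equation}

\smallskip
\emph{Step 3: $S$ has no vanishing cycles at $b$.} Suppose that $S$ is supported in $\{\ell=0\}$. Then the distributions in \eqref{smooth} are smooth and supported at a point, hence zero. Their total masses are the numbers $\langle\vartheta(u),\varphi\rangle$, so $C(S)_b=0$. This contradicts Theorem \ref{kash}.

Thus the simple germ $S$ has no non-zero submodule or quotient supported in $\{\ell=0\}$. The Mellin transform of a test function on $\C$ has only simple poles, all of type $1$. Using $\ell$ as the coordinate in Proposition \ref{mellin}(2), we deduce from \eqref{smooth} that $k_\lambda(S,b)=0$ for $\lambda\neq1$ and $k_1(S,b)\le1$. The first statement gives $(\gr^\beta S)_b=0$ for $-1<\beta<0$. The second gives $(\gr^{-1}S)_b\cong N(\gr^0S)_b=0$.

The vanishing cycle functor is exact, so $M_m$ has no vanishing cycles near $b$ either.
\end{proof}

\begin{remark}
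Theorem \ref{maps} is local, so it applies to a polynomial mapping $\C^n\to\C^r$ in the charts of $\mathbb P^n$. At infinity, condition (b) of Definition \ref{defA} is the failure of $t$-regularity. This is known to be equivalent to the failure of Malgrange's condition, or of Rabier's condition when $r>1$ \cite{Pa,ST,DRT}. Hence the generalized critical values of a complex polynomial mapping are exactly the singular points of its twisted fibre integrals.
\end{remark}

\subsection{Frequencies}
We return to $r=1$. As in \cite{VZ} for $m=0$, the poles of $h$ contribute nothing when $|z|_K\to\infty$.

\begin{lemma}\label{tail}
Given $\Phi$, let $\kappa$ be a cutoff function equal to $1$ on a sufficiently large ball. Then the Fourier transform of $(1-\kappa)F^m_\Phi$ decreases rapidly.
\end{lemma}

\begin{proof}
Pull the integral back to an adapted embedded resolution \cite[Theorem 2.2]{VZ}, on which $h$ becomes a morphism $\rho$ to $\mathbb P^1$. If the ball is large, the support of the integrand is covered by finitely many charts in which $1/\rho=\pm\prod y_i^{N_i}$, with all $N_i\geq0$ and $N_1>0$. After a partition of unity, the amplitude is a test function times $\prod\omega_i(y_i)$, for quasicharacters $\omega_i$ that are bounded near $0$.

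The vector field $\xi=-y_1\partial_{y_1}/N_1$ satisfies $\rho^{-1}\xi\,\Psi(z\rho)=2\pi iz\,\Psi(z\rho)$, and the transpose of $\rho^{-1}\xi$ preserves this class of amplitudes. Integration by parts on $|y_1|>\varepsilon$ gives boundary terms $O(\varepsilon)$. So we can gain any power of $1/z$.
\end{proof}

\begin{definition}\label{freq}
A value $c\in K$ is a \emph{frequency} of $E^m_\Phi(z;h)$ if there is no cutoff function $\kappa_c$, equal to $1$ near $c$, for which
\[
E_c(z)=\int\Phi\,\chi(g)^m\,\kappa_c(h)\,\Psi(zh)\,|dx|_K
\]
decreases rapidly as $|z|_K\to\infty$. Equivalently, $F^m_\Phi$ is not smooth near $c$.
\end{definition}

Choose the $\kappa_c$, for $c\in\mathcal A(W)\cap K$, with disjoint supports. Theorem \ref{maps}(1) and Lemma \ref{tail} give
\[
E^m_\Phi(z;h)=\sum_{c\in\mathcal A(W)\cap K}E_c(z)+O\big(|z|_K^{-k}\big)\qquad\text{for every }k .
\]
So $E^m_\Phi$ decreases rapidly exactly when it has no frequency. For $m=0$, the frequencies are the $c$ for which the series multiplying $\Psi(cz)$ in \cite[Theorem 5.11]{VZ} is non-zero.

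\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{atyp}, the atypical values form the finite set $\mathcal A(W)$. Part (1) is Theorem \ref{maps}(1). By finiteness $\mathcal A_m(W)=\mathcal A(W)$ for all large $m$, so (2) follows from Theorem \ref{maps}(2). Part (3) is the case $m=0$ of that statement, by Proposition \ref{key}(3) and \eqref{massey}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex1}
Let $f=x^2+x^3-y^2$ and $g=x^2$, as in \cite[Examples 5.8 and 5.15]{VZ}. Put $y=xu$ and $t=h-1$. Then $x=t+u^2$ and $dx\wedge dy=x\,dt\wedge du$. The Milnor fibre at the origin for the value $1$ is a disc in the variable $u$ minus the two points $\pm\sqrt{-t}$. The monodromy exchanges these points, so $-1$ is an eigenvalue.

Over $\C$, with Lebesgue measure,
\[
F^m_\Phi(1+t)=\int\Phi(x,xu)\,(\bar x/x)^{2m}\,|x|^2\,|du|_\C,\qquad x=t+u^2 .
\]
For $m=0$ this is smooth in $t$. So $E^0_\Phi$ has no frequency, and $Z^0_\Phi(\omega;h-1)$ has no negative pole of type $-1$.

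Now take $m=1$ and $\Phi=1$ near the origin. The distribution $\partial_{\bar x}^4(\bar x^3/x)$ is $6\pi$ times the Dirac mass. Hence $\partial_{\bar t}^4F^1_\Phi(1+t)-3\pi/|t|$ is smooth near $t=0$. So $F^1_\Phi(1+t)$ is a non-zero multiple of $\bar t^{\,4}/|t|$ plus a smooth function. This gives a pole at $(p,q)=(-1/2,-9/2)$, of type $-1$. It also gives a term of size $|z|_\C^{-5/2}$ with frequency $1$, which is the exponent found $p$-adically in \cite{VZ}.

Over $\R$ no twist is needed here. The amplitude is $|t+u^2|$, and the second derivative of $F^0_\Phi(1+t)$ is $2(-t)_+^{-1/2}$ plus a smooth function.
\end{example}

\begin{example}
The twist can be necessary even when the general member of the pencil is non-singular. Let $h=(xy+v^2)/v$ on $\C^3$. Along $x=y=0$ we have $dh=dv$, so $0$ is atypical near the origin. The closure $xy=v(t-v)$ of the graph has a small resolution with two charts. The first has coordinates $(x,a,t)$, with $v=xa$ and $y=a(t-v)$. The second has coordinates $(y,a',t)$, with $t-v=ya'$ and $x=a'v$. The function $t$ is a submersion on this resolution, and the pull-back of $\Phi\,|dx\,dy\,dv|_\C$ is smooth. Hence no $E^0_\Phi$ has a frequency over $\C$. By Theorem \ref{B}, the frequency $0$ does occur for all large $m$.
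\end{example}

\begin{thebibliography}{99}

\bibitem{AGLN} J. \`Alvarez Montaner, M. Gonz\'alez Villa, E. Le\'on-Cardenal and L. N\'u\~nez-Betancourt, \emph{Bernstein--Sato polynomial and related invariants for meromorphic functions}, arXiv:2112.08492.

\bibitem{Ba} D. Barlet, \emph{Contribution effective de la monodromie aux d\'eveloppements asymptotiques}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984).

\bibitem{BMM} J. Brian\c con, Ph. Maisonobe and M. Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994).

\bibitem{BSZ} N. Budur, Q. Shi and H. Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem{DLY} D. Davis, A. C. L\H orincz and R. Yang, \emph{Archimedean zeta functions, singularities, and Hodge theory}, arXiv:2412.07849.

\bibitem{DRT} L. R. G. Dias, M. A. S. Ruas and M. Tib\u ar, \emph{Regularity at infinity of real mappings and a Morse--Sard theorem}, J. Topol. 5 (2012).

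\bibitem{Es} A. Esterov, \emph{The monodromy conjecture for high order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem{Gi} V. Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986).

\bibitem{GL} M. Gonz\'alez Villa and A. Lemahieu, \emph{The monodromy conjecture for plane meromorphic germs}, arXiv:1301.4878.

\bibitem{GLM1} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez, \emph{Zeta-functions for germs of meromorphic functions and Newton diagrams}, Funct. Anal. Appl. 32 (1998).

\bibitem{GLM2} S. M. Gusein-Zade, I. Luengo and A. Melle-Hern\'andez, \emph{On atypical values and local monodromies of meromorphic functions}, arXiv:math/9804071.

\bibitem{HL} M. Herrera and D. Lieberman, \emph{Residues and principal values on complex spaces}, Math. Ann. 194 (1971).

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

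\bibitem{K1} M. Kashiwara, \emph{Vanishing cycle sheaves and holonomic systems of differential equations}, Lecture Notes in Math. 1016, Springer, 1983.

\bibitem{K2} M. Kashiwara, \emph{Regular holonomic $\mathscr D$-modules and distributions on complex manifolds}, Adv. Stud. Pure Math. 8 (1987).

\bibitem{Mal} B. Malgrange, \emph{Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem{Mal2} B. Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque 101--102 (1983).

\bibitem{Ma1} D. B. Massey, \emph{A little microlocal Morse theory}, Math. Ann. 321 (2001).

\bibitem{Ma2} D. B. Massey, \emph{Singularities and enriched cycles}, Pacific J. Math. 215 (2004).

\bibitem{NT} T. T. Nguyen and K. Takeuchi, \emph{Meromorphic nearby cycle functors and monodromies of meromorphic functions}, arXiv:1909.01809.

\bibitem{Pa} A. Parusi\'nski, \emph{On the bifurcation set of complex polynomial with isolated singularities at infinity}, Compositio Math. 97 (1995).

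\bibitem{Sa} C. Sabbah, \emph{Vanishing cycles and Hermitian duality}, Proc. Steklov Inst. Math. 238 (2002).

\bibitem{ST} D. Siersma and M. Tib\u ar, \emph{Singularities at infinity and their vanishing cycles}, Duke Math. J. 80 (1995).

\bibitem{Ta} K. Takeuchi, \emph{On a Bernstein--Sato polynomial of a meromorphic function}, arXiv:2110.15780.

\bibitem{VZ} W. Veys and W. A. Z\'u\~niga-Galindo, \emph{Zeta functions and oscillatory integrals for meromorphic functions}, Adv. Math. 311 (2017); arXiv:1510.03622.

\end{thebibliography}
\end{document}
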